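\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\overline{\Gamma}}
\newcommand{\B}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Hausdorff measures, packing measure and multifractal spectrum of the Aldous--Kendall random metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be Kendall's random metric on $\R^d$, the driving time on a self-similar Poisson process of roads. Blanc computed the Hausdorff dimension of $(\R^d,T)$, and asked whether the Lebesgue measure is a Hausdorff measure on this space. We show that it is not: for every gauge function, the Hausdorff measure is either zero or not $\sigma$-finite, according to an explicit integral test. In contrast, the Lebesgue measure is a constant multiple of an explicit packing measure. We also compute its multifractal spectrum, and determine exactly which pairs of lower and upper local dimensions occur.
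\end{abstract}

\section*{Introduction and main results}

Fix $d\geq2$ and $\gamma>d$. Let $\Pi$ be a Poisson process of \emph{roads} $(\ell,v)$, where the line $\ell\subset\R^d$ is sampled from the invariant measure and the speed limit $v$ from $v^{-\gamma}\mathrm{d}v$. Following a suggestion of Aldous \cite{aldous}, Kendall \cite{kendall} showed that the shortest driving time on these roads is a metric $T$ on $\R^d$. We write $\G(x,t)$ for its closed balls, $\lambda$ for the Lebesgue measure, and $\mathcal L$ for the union of the roads. Set
\[s^*=\frac{(\gamma-1)d}{\gamma-d}\qquad\text{and}\qquad s_*=s^*-\frac{d-1}{\gamma-d}.\]
Settling a conjecture of Kahn \cite{kahn}, Blanc \cite{blanc} proved that $(\R^d,T)$ has Hausdorff dimension $s^*$. He also proved that $\lambda(\G(x,t))$ is $t^{s^*+o(1)}$ at almost every point, is $t^{s_*+o(1)}$ on $\mathcal L$, and lies between these two orders everywhere. In \cite[Section 4]{blanc} he asked whether $\lambda$ is a Hausdorff measure for some gauge function, and how the volume of balls behaves around all points. Later work on the model \cite{bck,bgh} concerns geodesics and related exceptional sets, and to our knowledge both questions have remained open. We answer them for all $d$ and $\gamma$.

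A \emph{gauge function} is a nondecreasing function $h:\R_+\to\R_+$ with $h(0^+)=0$ and $h(t)>0$ for $t>0$. No doubling or regular variation is assumed. Let $\mathcal H^h$ be the associated Hausdorff measure on $(\R^d,T)$.

\begin{thm}\label{thmH}
Let $h$ be a gauge function, and let
\[I(h)=\int_0^1\left(\frac{t^{s^*}}{h(t)}\right)^{\gamma-1}\frac{\mathrm{d}t}{t}.\]
\begin{enumerate}
\item If $I(h)<\infty$, then almost surely $\mathcal H^h(E)=\infty$ for every set $E$ of positive outer Lebesgue measure.
\item If $I(h)=\infty$, then almost surely $\mathcal H^h(\R^d)=0$.
\end{enumerate}
In particular, no gauge function gives a nonzero $\sigma$-finite Hausdorff measure.
\end{thm}

For instance, $t^{s^*}\ln(1/t)^\theta$ gives the zero measure exactly when $\theta\leq1/(\gamma-1)$. This differs from the Brownian sphere, whose volume measure is a Hausdorff measure \cite{legall}. The closest analogues are heavy-tailed trees. For Galton--Watson boundaries, Watanabe \cite{watanabe} gave a zero--infinity criterion outside an exceptional set. Duquesne showed that non-Brownian stable trees have no regularly varying exact Hausdorff gauge \cite{duq1}, but do have an exact packing gauge \cite{duq2}. The last phenomenon occurs here too. Let $\mathcal P^\phi$ be the radius-based packing measure on $(\R^d,T)$, whose definition is recalled in Section \ref{secP}.

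\begin{thm}\label{thmP}
Let $\phi(t)=t^{s^*}\cdot(\ln\ln(1/t))^{-d/(\gamma-d)}$ for small $t$. There is a deterministic constant $\kappa\in{]0,\infty[}$ such that almost surely, $\mathcal P^\phi(E)=\kappa\cdot\lambda(E)$ for all Borel sets $E$.
\end{thm}

Thus the metric space alone determines $\lambda$. For the second question, let $\underline s(x)$ and $\overline s(x)$ be the lower and upper limits of $\ln\lambda(\G(x,t))/\ln t$ as $t\to0^+$. Write $\dim_T$ and $\dim_{|\cdot|}$ for Hausdorff dimension with respect to $T$ and to the Euclidean metric.

\begin{thm}\label{thmS}
Almost surely, for every $s\in[s_*,s^*]$,
\[\dim_T\{x:\underline s(x)=s\}=1+\gamma(s-s_*)\quad\text{and}\quad\dim_{|\cdot|}\{x:\underline s(x)=s\}=1+(\gamma-d)(s-s_*).\]
\end{thm}

The spectrum is affine, as for L\'evy processes \cite{jaffard}. However, the intermediate exponents are never limits. The two local dimensions are tied by a sharp inequality, reminiscent of Jarn\'ik's inequalities between ordinary and uniform Diophantine exponents.

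\begin{thm}\label{thmJ}
Almost surely, the set of pairs $(\underline s(x)-s_*,\ \overline s(x)-s_*)$, for $x\in\R^d$, is exactly
\[\mathcal R=\left\{(a,A)\in\left[0,\frac{d-1}{\gamma-d}\right]^2:\ a(1+A)\leq(\gamma-1)A\left(A-\frac{d-2}{\gamma-d}\right)\right\}.\]
Moreover, $\overline s(x)\geq s_*+(d-2)/(\gamma-d)$ for every $x\notin\mathcal L$.
\end{thm}

Consequently, if $\lambda(\G(x,t))=t^{s+o(1)}$ at some point $x$, then $s\in\{s_*,s^*\}$. When $d\geq3$, the exponent $s_*$ characterises the points on roads, which is false in the plane by \cite[Proposition 4.2]{blanc}.

\paragraph{Organisation of the paper.}
Section \ref{secR} collects the known facts that we use. Section \ref{secH} proves Theorem \ref{thmH} and introduces our main tool, a covering lemma for $T$-balls. Theorem \ref{thmP} is proved in Section \ref{secP}, and Theorems \ref{thmS} and \ref{thmJ} in Section \ref{secM}. Section \ref{secD} lists some remaining questions.

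\section{Background on Kendall's metric}\label{secR}

\paragraph{Notation.}
Throughout, we set
\[p=\gamma-1>1,\quad\alpha=\frac{\gamma-d}{p},\quad\beta=\frac{d-1}{p}=1-\alpha,\quad a^*=\frac{d-1}{\gamma-d},\quad a_0=\frac{d-2}{\gamma-d}.\]
Then $s^*=d/\alpha$, and
\[a^*=\frac1\alpha-1=s^*-s_*,\qquad pa^*=\frac{d-1}\alpha=s_*-1,\qquad pa_0=\frac{d-2}{\alpha}=(p-1)a^*-1.\]
Closed Euclidean balls are denoted by $\B(x,r)$, and $\dist$ is Euclidean distance. Positive constants $c,C$ may change from line to line. A time $t$ is \emph{dyadic} if $t=2^{-n}$ with $n\in\mathbb N$.

\paragraph{Roads and paths.}
Let $[K]$ be the set of lines that meet $K$, and normalise the invariant measure $\mu$ on lines by $\mu[\B(x,r)]=r^{d-1}$. The intensity of $\Pi$ is $\nu=\mu\otimes pv^{-\gamma}\mathrm{d}v$, so the mean number of roads of speed at least $v$ that meet $K$ is $\mu[K]v^{-p}$. Almost surely, these numbers of roads are finite for all compact $K$ and $v>0$, and all speeds are distinct. We compute sums over roads by the multivariate Mecke formula \cite[Theorem 4.4]{lp}.

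Let $V(x)$ be the largest speed of a road through $x$, or $0$ if there is none. A \emph{$\Pi$-path} is an absolutely continuous path $\xi$ with $|\dot\xi|\leq V(\xi)$ almost everywhere, and $T(x,y)$ is the least duration of a $\Pi$-path from $x$ to $y$. This minimum exists \cite[Corollary 3.5 and Theorem 3.6]{kendall}, and $T$ induces the Euclidean topology \cite[Section 1.3]{blanc}. In particular, $\G(x,t)$ is the closure of $\bigcup_{t'<t}\G(x,t')$. By the Borel--Cantelli lemma, $\sup_{\B(0,r)}V=o(r)$ as $r\to\infty$, so $T$-balls are compact.

We denote by $M(x,t)$ the speed of the fastest road that meets $\G(x,t)$. A geodesic from $x$ to a point of this ball stays in the ball, hence
\begin{equation}\label{eqincl}
\G(x,t)\subset\B(x,tM(x,t)).
\end{equation}

\paragraph{Known estimates.}
\begin{enumerate}
\item[(K1)] \cite[Propositions 1.1 and 1.2]{blanc}. The map $(\ell,v)\mapsto(x+r\ell,r^\beta v)$ preserves the law of $\Pi$, and multiplies driving times by $r^\alpha$. The process $\Pi$ is mixing under translations.
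\item[(K2)] \cite[Theorem 3.1]{kahn}. If $Q$ is a ball or a cube of Euclidean diameter at most $r$, then $\P(\diam_TQ>ur^\alpha)\leq Ce^{-cu^p}$ for all $u>0$.
\item[(K3)] \cite[Proposition 1.3]{blanc}. Almost surely, for every $R$ there is $C=C(\omega,R)$ such that $T(x,y)\leq C|x-y|^\alpha\ln(4R/|x-y|)^{1/p}$ for all $x\neq y\in\B(0,R)$.
\item[(K4)] \cite[Section 2.1, Lemma 3]{bck}, valid for all $d\geq2$. There are $\rho\in{]0,1/2[}$ and a random variable $D\geq\diam_T\{y:1/2\leq|y|\leq1\}$ such that $\P(D>u)\leq Ce^{-cu^p}$, and $D$ depends only on the roads with $v<1$ and $\rho<\dist(0,\ell)\leq2$.
\end{enumerate}

\section{Hausdorff measures and the tail of the volume}\label{secH}

We first prove Theorem \ref{thmH} assuming the following estimate, which is established in Subsection \ref{subcells}.

\begin{prop}\label{proptail}
We have $\P(\lambda(\G(0,1))>u)\leq Cu^{-p}$ for all $u>0$.
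\end{prop}

Since $h$ is monotone, for any $c>0$ and $\theta\in{]0,1[}$ we have
\begin{equation}\label{eqseries}
I(h)<\infty\iff\sum_{k\geq0}\left(\frac{\theta^{ks^*}}{h(c\theta^k)}\right)^p<\infty.
\end{equation}

\subsection{The convergent case}

\begin{proof}[Proof of item 1 of Theorem \ref{thmH}]
For fixed $x$ and $\eps>0$, scaling and Proposition \ref{proptail} give
\[\P\left(\lambda(\G(x,2^{-k}))>\eps h(2^{-k-1})\right)\leq C\eps^{-p}\left(\frac{2^{-ks^*}}{h(2^{-k-1})}\right)^p,\]
which is summable. By the Borel--Cantelli lemma and Fubini's theorem, almost surely $\lambda(\G(x,t))=o(h(t))$ for almost every $x$.

Given $E$ and $\eps$, let $E_\delta$ be the set of $x\in E$ such that $\lambda(\G(x,t))\leq\eps h(t)$ for all $t\leq\delta$. A set of $T$-diameter $t\leq\delta$ that meets $E_\delta$ has outer measure $\lambda^*$ at most $\eps h(t)$. Hence $\mathcal H^h(E)\geq\lambda^*(E_\delta)/\eps$. As $\delta\to0$ we have $\lambda^*(E_\delta)\to\lambda^*(E)$, and $\eps$ is arbitrary.
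\end{proof}

\subsection{The divergent case}

A density argument would only show here that some set of full Lebesgue measure is $\mathcal H^h$-null. To cover all points, we use balls centred on fast roads, and optimise the meaning of ``fast'' scale by scale.

Let $r_k=2^{-k}$ and $t_k=r_k^\alpha$. Given parameters $\varpi_k\in{]0,\rho^{d-1}]}$, set $w_k=\varpi_k^{-1/p}r_k^\beta$. We say that $z$ is \emph{caught at level $k$} if $M(z,Kt_k)\geq w_k$, where $K$ is the constant in the next lemma.

\begin{lem}\label{lemcatch}
There is a constant $K$ such that for every $z\in\R^d$, every finite $J\subset\mathbb N$ and every choice of the parameters,
\[\P(\text{$z$ is caught at no level $j\in J$})\leq\prod_{j\in J}\left(1-\frac{\varpi_j}{16}\right)^2.\]
\end{lem}
\begin{proof}
Take $z=0$. By (K4) and scaling, the annulus $\{r_{k+1}\leq|y|\leq r_k\}$ has $T$-diameter at most $t_kD_k$. Here $D_k$ has the law of $D$, and depends only on the roads with $v<r_k^\beta$ and $\rho r_k<\dist(0,\ell)\leq2r_k$. Consecutive annuli intersect, so
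\[T(0,y)\leq t_jX_j\quad\text{for all $y\in\B(0,r_j)$,}\qquad\text{where }X_j=\sum_{k\geq j}2^{-\alpha(k-j)}D_k.\]
Fix an integer $q$ with $2^{1-q}\leq\rho$. Within each residue class modulo $q$, the $D_k$ are independent. Let $b=(1-2^{-\alpha})^{-1}$. For a finite set $I$, we have $\sum_{j\in I}X_j=\sum_kb_kD_k$ with $0\leq b_k\leq b$ and $\sum_kb_k=b\,\#I$. By H\"older's and Jensen's inequalities,
\[\E\Big[\exp\sum_{j\in I}X_j\Big]\leq\prod_k\E\left[e^{qb_kD}\right]^{1/q}\leq\E\left[e^{qbD}\right]^{\#I/q},\]
which is finite because $p>1$. We can therefore choose $K$ such that
\begin{equation}\label{eqpeierls}
\P(X_j>K\text{ for all }j\in I)\leq2^{-\#I}\quad\text{for every finite $I$.}
\end{equation}

Let $H_j$ be the event that some road has $v\geq w_j$ and $r_{j+1}<\dist(0,\ell)\leq r_j$. Its probability $\eta_j$ satisfies $\eta_j\geq1-e^{-\varpi_j/2}\geq\varpi_j/4$. These events are independent. They are also independent of $(D_k)$: they involve roads with $v\geq(\dist(0,\ell)/\rho)^\beta$, whereas the $D_k$ involve roads with $v<(\dist(0,\ell)/\rho)^\beta$. The origin is caught at level $j$ on $H_j\cap\{X_j\leq K\}$. Expanding the product and using \eqref{eqpeierls}, we bound the probability in the statement by
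\[\E\prod_{j\in J}\big(1-\eta_j+\eta_j\mathbf 1(X_j>K)\big)\leq\prod_{j\in J}\left(1-\frac{\eta_j}2\right)\leq\prod_{j\in J}\left(1-\frac{\varpi_j}{16}\right)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{thmH}]
Set $K'=(K+1)/(1-2^{-\alpha})$ and $g_k=h(2K't_k)r_k^{-d}$. Then $g_{k+1}\leq2^dg_k$, and $\sum_kg_k^{-p}=\infty$ by \eqref{eqseries}.

\textsc{A family of coverings.}
Fix $n\leq N$ and parameters $\varpi_n,\ldots,\varpi_{N-1}$. For $n\leq k<N$, place \emph{centres of level $k$} at Euclidean spacing $w_kt_k$ along every road of speed at least $w_k$, with independent uniform shifts. Next, consider the maximal closed dyadic cubes among those of side at most $r_N$ and $T$-diameter at most $t_N$. They cover $\R^d$, by continuity of $T$. Their midpoints are the centres of level $N$. To a centre $z$ of level $k$, attach the ball $\G(z,K't_k)$. The balls of level $N$ already cover $\R^d$.

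Discard each centre of level $k$ that is caught at some level $j$ with $n\leq j<k$. Such a centre is within $T$-distance $(K+1)t_j$ of a centre of level $j$. Since $K't_k+(K+1)t_j\leq K't_j$, its ball is contained in a ball of level $j$. By induction on the level, the retained balls still cover $\R^d$.

\textsc{Their cost.}
Fix $R\geq1$, and write $Q_k=\prod_{n\leq j<k}(1-\varpi_j/16)$. Adding a road can only help a point to be caught. Thus, by the Mecke formula and Lemma \ref{lemcatch}, for $k<N$ the mean number of retained centres of level $k$ in $\B(0,R)$ is at most
\[R^{d-1}w_k^{-p}\cdot\frac{2R}{w_kt_k}\cdot Q_k=2R^d\,\varpi_k^{1+1/p}\,r_k^{-d}\,Q_k.\]
A cube of side $r_{N+i}$ with $i\geq1$ is used only if its parent has $T$-diameter greater than $t_N$. By (K2), Lemma \ref{lemcatch} and the Cauchy--Schwarz inequality, the mean number of retained centres of level $N$ in $\B(0,R)$ is at most
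\[CR^d\sum_{i\geq0}r_{N+i}^{-d}\exp\left[-c2^{i\alpha p}\right]Q_N\leq CR^dr_N^{-d}Q_N.\]
Give a centre of level $k$ the cost $h(2K't_k)$. The retained centres in $\B(0,R)$ then have mean total cost at most $CR^d\Psi$, where
\[\Psi=\sum_{n\leq k<N}\varpi_k^{1+1/p}g_kQ_k+g_NQ_N.\]

\textsc{Optimising.}
Let $\Psi_n$ be the infimum of $\Psi$ over $N\geq n$ and over the parameters. By construction, for every $k$ we have $\Psi_k\leq g_k$ and
\[\Psi_k\leq\varpi^{1+1/p}g_k+\left(1-\frac\varpi{16}\right)\Psi_{k+1}\quad\text{for all $\varpi\in{]0,\rho^{d-1}]}$.}\]
In particular $\Psi_k\leq\Psi_{k+1}$. Suppose that $\Psi_n>0$, and fix $\eps\in{]0,1/32]}$ with $(2^d\eps)^p\leq\rho^{d-1}$. For $k\geq n$ we have $0<\Psi_{k+1}\leq2^dg_k$, so we may take $\varpi=(\eps\Psi_{k+1}/g_k)^p$. This gives $\Psi_k\leq(1-\varpi/32)\Psi_{k+1}$, and therefore
\[\Psi_k^{-p}\geq\left(1+\frac\varpi{32}\right)\Psi_{k+1}^{-p}=\Psi_{k+1}^{-p}+\frac{\eps^p}{32}\,g_k^{-p}.\]
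Summing over $k\geq n$ yields $\Psi_n^{-p}=\infty$, a contradiction. So $\Psi_n=0$ for all $n$.

By Fatou's lemma, almost surely, for all integers $n$ and $R$, there are coverings as above whose centres in $\B(0,R)$ have arbitrarily small total cost. For $n$ large, every $T$-ball of radius at most $K't_n$ that meets $\B(0,R-1)$ is centred in $\B(0,R)$. Hence $\mathcal H^h(\B(0,R-1))=0$ for every $R$.
\end{proof}

\subsection{Covering a ball from its fastest road}\label{subcells}

The next lemma says that a $T$-ball whose fastest road has speed $v$ is no larger than a tube of length $vt$ and radius $t^{1/\alpha}$, up to a factor with bounded moments. Decomposing paths at their last visits to fast roads is an idea of Blanc \cite[Lemma 3.2]{blanc}, whose bound loses a small power. We avoid that loss by revealing the speeds one dyadic range at a time.

\begin{lem}\label{lemcell}
To every line $\ell$, speed $v>0$, point $z\in\ell$ and time $t>0$, one can associate a compact set $U=U(\ell,v,z,t)$ with $z\in U\subset\B(z,5vt)$, and an integer $N(U)$. Both depend measurably on $(\ell,v,z,t)$ and on the roads of $\Pi$ strictly slower than $v$, and the following holds.
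\begin{enumerate}
\item If $t'\leq t$, $|x-z|\leq2vt$, and $(\ell,v)$ is the fastest road of $\Pi$ that meets $\G(x,t')$, then $\G(x,t')\subset U$.
\item The set $U$ is covered by $N(U)$ Euclidean balls of radius $t^{1/\alpha}$. In particular, $\mu[U]\leq N(U)t^{pa^*}$.
\item If $v\leq t^{a^*}$, then $N(U)\leq C$. If $v\geq t^{a^*}$, then $\E[N(U)^q]\leq C_q(vt^{-a^*})^q$ for all $q\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
By scaling, assume $t=1$. If $v\leq1$, take $U=\B(z,5v)$ and use \eqref{eqincl}. Otherwise, let $2^{J-1}<v\leq2^J$.

\textsc{Construction.}
We define finite families of segments $\mathcal S_J\subset\ldots\subset\mathcal S_0$, counted with multiplicity, in which every segment of $\mathcal S_j$ has length at least $2^j$. Let $L_j$ be the total length of $\mathcal S_j$. Start with the single segment $\ell\cap\B(z,3\cdot2^J)$.

Given $\mathcal S_{j+1}$, cut each segment, of length $l$ say, into $\lceil l/2^{j+1}\rceil$ equal pieces. This gives at most $2^{-j}L_{j+1}$ midpoints $z_i$, and each point of each segment is within $2^j$ of one of them. For every $i$, and every road of speed in $[2^j,2^{j+1}\wedge v[$ that meets $\B(z_i,5\cdot2^j)$, add the segment of that road of length $10\cdot2^j$ centred at the projection of $z_i$. This defines $\mathcal S_j$.

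Let $U$ be the set of points of $\B(z,5v)$ within distance $2$ of a segment of $\mathcal S_0$. Item 2 holds with $N(U)=\lceil CL_0\rceil$.

\textsc{Moments.}
Condition on the roads of speed at least $2^{j+1}$. Then $L_j/L_{j+1}-1$ is the sum, over the roads of speed in $[2^j,2^{j+1}\wedge v[$, of
\[f(\ell')=\frac{10\cdot2^j}{L_{j+1}}\cdot\#\{i:\ell'\text{ meets }\B(z_i,5\cdot2^j)\}.\]
We have $0\leq f\leq10$, and the $\nu$-integral of $f$ over these roads is at most $10(5\cdot2^j)^{d-1}2^{-jp}=C2^{-j(\gamma-d)}$. Using $(1+x)^q\leq e^{qx}$ and the exponential formula for Poisson sums, we bound the conditional $q$-th moment of $L_j/L_{j+1}$ by
\[\exp\int(e^{qf}-1)\,\mathrm{d}\nu\leq\exp\left[C_q2^{-j(\gamma-d)}\right].\]
As $\gamma>d$, the product of these bounds over $j\geq0$ converges. Thus $\E[L_0^q]\leq C_qL_J^q\leq C_qv^q$.

\textsc{Inclusion.}
In the setting of item 1, let $y\in\G(x,t')$. Join a point of $\ell\cap\G(x,t')$ to $x$, and $x$ to $y$, by geodesics, and keep the part of this path after its last visit to $\ell$. We obtain a $\Pi$-path $\xi:[0,\tau]\to\G(x,t')$ ending at $y$, with $\tau\leq2$. By \eqref{eqincl} it starts in $\ell\cap\B(z,3v)$, and $V(\xi)<v$ on $]0,\tau]$.

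We claim that for each $j$ there is a time $\sigma_j$ such that $\xi(\sigma_j)$ lies on a segment of $\mathcal S_j$, and $V(\xi)<2^j$ on $]\sigma_j,\tau]$. Take $\sigma_J=0$. If $V(\xi)<2^j$ on $]\sigma_{j+1},\tau]$, take $\sigma_j=\sigma_{j+1}$. Otherwise, let $\sigma_j$ be the last time at which $V(\xi)\geq2^j$. Then $\xi(\sigma_j)$ is on a road of speed in $[2^j,2^{j+1}\wedge v[$, and is within $4\cdot2^j$ of $\xi(\sigma_{j+1})$. It therefore lies in some $\B(z_i,5\cdot2^j)$, hence on a segment of $\mathcal S_j$. The claim for $j=0$ gives $y\in U$.
\end{proof}

For a road $(\ell,v)\in\Pi$, let $z$ range over the grid of spacing $vt$ on $\ell$ that contains the projection of the origin. We call the sets $U(\ell,v,z,t)$ the \emph{$t$-cells} of the road, and $z$ their centres. If $(\ell,v)$ is the fastest road that meets $\G(x,t')$, with $t'\leq t$, then the grid point $z$ nearest to $x$ satisfies $|x-z|\leq2vt$ by \eqref{eqincl}. Its $t$-cell thus contains $\G(x,t')$.

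\begin{proof}[Proof of Proposition \ref{proptail}]
We may assume $u\geq1\vee\lambda(\B(0,1))$, so that $\lambda(\G(x,1))>u$ implies $M(x,1)>1$. Let $R\geq1$. The set of $x\in\B(0,R)$ with $\lambda(\G(x,1))>u$ and $M(x,1)\leq R$ is covered by the $1$-cells of volume greater than $u$, centred in $\B(0,3R)$, of roads with speed $v\in[1,R]$. Each such road has at most $7R/v$ centres in $\B(0,3R)$. Fix $q>\gamma$. By Lemma \ref{lemcell},
\[\E[\lambda(U)\,;\,\lambda(U)>u]\leq C\min(v,v^qu^{1-q}).\]
Stationarity and the Mecke formula now give
\[R^d\,\P\left(\lambda(\G(0,1))>u\,;\,M(0,1)\leq R\right)\leq CR^d\int_1^\infty\min\left(1,(v/u)^{q-1}\right)v^{-\gamma}\mathrm{d}v\leq CR^du^{-p}.\]
Divide by $R^d$, and let $R\to\infty$.
\end{proof}

\section{The exact packing measure}\label{secP}

A \emph{$\delta$-packing} of $E$ is a finite family of disjoint balls $\G(x_i,t_i)$ with $x_i\in E$ and $0<t_i\leq\delta$. Let $P(E)$ be the limit, as $\delta\to0$, of the supremum of $\sum_i\phi(t_i)$ over $\delta$-packings. Then $\mathcal P^\phi(E)$ is the infimum of $\sum_nP(E_n)$ over countable coverings $(E_n)$ of $E$. The set function $P$ is monotone, finitely subadditive, and additive on disjoint compact sets. Note that $\phi$ is increasing near $0$, and regularly varying with index $s^*$.

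\begin{lem}\label{lempack}
There is a constant $C_0$ such that almost surely, for every $R$, every $\delta$-packing of $\B(0,R)$ satisfies
\[\sum_i\phi(t_i)\leq C_0\,\lambda\Big(\bigcup_i\G(x_i,t_i)\Big)+o(1)\quad\text{as $\delta\to0$,}\]
uniformly over packings. In particular, $P(E)\leq C_0\lambda(\overline E)$ for all bounded $E$.
\end{lem}
\begin{proof}
For each large $n$, tile $\R^d$ by cubes of side $b\,\phi(2^{-n})^{1/d}$. Call a cube \emph{bad} if its $T$-diameter exceeds $2^{-n}$. By (K2), this has probability at most $C\exp[-cb^{-(\gamma-d)}\ln\ln2^n]\leq Cn^{-4}$, once $b\in{]0,1]}$ is fixed small enough.

For a cube $Q$ of the tiling, let $Y(Q)=2^{dj}$, where $j$ is the first generation at which all dyadic subcubes of $Q$ have $T$-diameter at most $2^{-n}$. By (K2), $\P(Y(Q)>2^{dj})\leq C2^{dj}\exp[-c2^{j\alpha p}]$, so $\E[Y(Q)^2]\leq C$. Let $Z_n$ be the sum of $\phi(2^{-n+1})Y(Q)$ over the bad cubes that meet $\B(0,R)$. By the Cauchy--Schwarz inequality, $\E[Z_n]\leq C_Rn^{-2}$. Thus $\sum_nZ_n<\infty$ almost surely.

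Consider the balls of a packing with $2^{-n}\leq t_i<2^{-n+1}$. If $x_i$ lies in a cube that is not bad, then the ball contains this cube, and $\phi(t_i)\leq C_0\lambda(\G(x_i,t_i))$. A bad cube $Q$ contains at most $Y(Q)$ of the centres, so the other balls contribute at most $Z_n$. Summing over $n$ with $2^{-n}\leq\delta$ proves the lemma.
\end{proof}

\begin{lem}\label{lemthin}
There is a constant $C_1$ such that almost surely, for almost every $x$,
\[\liminf_{t\to0^+}\frac{\lambda(\G(x,5t))}{\phi(t)}<C_1.\]
\end{lem}
\begin{proof}
By Fubini's theorem, it suffices to treat $x=0$. For $k\geq2$, let $r_k=e^{-k^2}$ and $w_k=r_k^\beta(\ln k)^{-1/p}$. The events ``no road has $v\geq w_k$ and $r_{k+1}<\dist(0,\ell)\leq r_k$'' are independent, with probability at least $1/k$. The mean number of roads with $v\geq w_k$ that meet $\B(0,r_{k+1})$ is $e^{-(2k+1)(d-1)}\ln k$, which is summable. Hence, for infinitely many $k$, we have $V<w_k$ on $\B(0,r_k)$, and so $\G(0,r_k/w_k)\subset\B(0,r_k)$. Finally, $r_k/w_k=r_k^\alpha(\ln k)^{1/p}$, so that $\phi(r_k/(5w_k))\sim cr_k^d$.
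\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
\textsc{Cubes.}
Consider closed axis-parallel cubes with rational vertices. By Lemma \ref{lempack}, shrinking a cube slightly changes $P$ only slightly. It follows that $P$ is additive over finite families of cubes with disjoint interiors.

Let $\kappa(Q)=P(Q)/\lambda(Q)\in[0,C_0]$. This is a random variable: disjointness is the open condition $T(x_i,x_j)>t_i+t_j$, so rational centres and radii suffice. By (K1), regular variation and $\alpha s^*=d$, the law of $\kappa(Q)$ does not depend on $Q$. If $Q$ is divided into $m^d$ equal cubes $Q_i$, then $\kappa(Q)$ is the average of the $\kappa(Q_i)$. Therefore
\[\E\sum_i(\kappa(Q_i)-\kappa(Q))^2=\sum_i\E[\kappa(Q_i)^2]-m^d\,\E[\kappa(Q)^2]=0.\]
Any two of our cubes are unions of cubes from one subdivision of a larger cube. So almost surely, all the $\kappa(Q)$ have a common value $\kappa$. This value is invariant under integer translations, hence deterministic by mixing.

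By Lemma \ref{lemthin} and the $5r$-covering lemma, for each $\delta$ there are countably many disjoint balls $\G(x_i,t_i)$, with $x_i\in Q$ and $t_i\leq\delta$, such that $\lambda(Q)\leq\sum_i\lambda(\G(x_i,5t_i))\leq C_1\sum_i\phi(t_i)$. Thus $\kappa\geq1/C_1$.

\textsc{General sets.}
We show that $P(E)=\kappa\lambda(\overline E)$ for all bounded $E$, by a recentring argument in the spirit of \cite{fhw}. Let $F_m$ be the union of the closed dyadic cubes of side $2^{-m}$ that meet $\overline E$. Then $P(E)\leq P(F_m)=\kappa\lambda(F_m)$, which tends to $\kappa\lambda(\overline E)$.

Conversely, fix $\theta\in{]0,1/2[}$, and take a $\delta$-packing of $F_m$. If $\G(x_i,\theta t_i)$ meets $\overline E$, then $\G(x_i,t_i)$ contains a ball of radius $(1-2\theta)t_i$ centred in $E$. To the balls $\G(x_i,\theta t_i)$ that miss $\overline E$, apply Lemma \ref{lempack}. Letting $\delta\to0$, we get
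\[\kappa\lambda(F_m)\leq(1-2\theta)^{-s^*}P(E)+\theta^{-s^*}C_0\,\lambda(F_m\setminus\overline E).\]
Now let $m\to\infty$, and then $\theta\to0$.

By monotonicity, $P(E)\geq\kappa\lambda(\overline E)$ also holds for unbounded $E$, so $\mathcal P^\phi\geq\kappa\lambda$. Covering by cubes gives the reverse inequality.
\end{proof}

\section{Lebesgue measure of $T$-balls around all points}\label{secM}

\subsection{The fastest road determines the volume}

Call a $t$-cell $U$ of a road of speed $v$ \emph{$\eps$-regular} if $N(U)\leq t^{-\eps}\max(1,vt^{-a^*})$.

\begin{prop}\label{propall}
Almost surely, for all $R,\eps>0$, the following holds for all sufficiently small $t$.
\begin{enumerate}
\item If $t$ is dyadic, then all $t$-cells centred in $\B(0,R)$ are $\eps$-regular.
\item For all $x\in\B(0,R)$, we have $M(x,t)\geq t^{a^*+\eps}$, and $\G(x,t)$ is covered by at most $t^{-a^*-\eps}M(x,t)$ Euclidean balls of radius $t^{1/\alpha}$.
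\item For all $x\in\B(0,R)$, we have $t^{s_*+\eps}M(x,t/2)\leq\lambda(\G(x,t))\leq t^{s_*-\eps}M(x,t)$.
\end{enumerate}
\end{prop}
\begin{proof}
For item 1, only roads with $v\geq t^{a^*}$ matter. The mean number of their $t$-cells centred in $\B(0,R)$ is at most $R^{d-1}\int_{t^{a^*}}^\infty(1+2R/(vt))pv^{-\gamma}\mathrm{d}v$, which is bounded by a power of $1/t$. By Lemma \ref{lemcell}, a given cell is irregular with probability at most $C_qt^{q\eps}$, for every $q$. The Mecke formula and the Borel--Cantelli lemma give item 1.

By (K3), for small $t$ we have
\begin{equation}\label{eqinner}
\G(x,t)\supset\B(x,t^{1/\alpha+\eps})\quad\text{for all $x\in\B(0,R+1)$.}
\end{equation}
With \eqref{eqincl}, this gives $M(x,t)\geq t^{a^*+\eps}$. The ball $\G(x,t)$ lies in a $t'$-cell of its fastest road, where $t'\in[t,2t[$ is dyadic. Item 2 follows from item 1, since $\eps$ and $R$ are arbitrary. It implies the upper bound in item 3.

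For the lower bound, reach a road of speed $M(x,t/2)$ in time $t/2$, drive along it for time $t/4$, and apply \eqref{eqinner} with $t/4$. Thus $\G(x,t)$ contains a cylinder of length $tM(x,t/2)/4$ and radius $(t/4)^{1/\alpha+\eps}$. This suffices, as $s_*=1+(d-1)/\alpha$.
\end{proof}

Let $\ua(x)$ and $\oa(x)$ be the lower and upper limits of $\ln M(x,t)/\ln t$ as $t\to0^+$. By the proposition, almost surely, for all $x$,
\[\underline s(x)=s_*+\ua(x),\qquad\overline s(x)=s_*+\oa(x),\qquad0\leq\ua(x)\leq\oa(x)\leq a^*.\]

\subsection{The multifractal spectrum}

Write $\mathcal H^\sigma_{|\cdot|}$ for Euclidean Hausdorff measure. We use the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{bv}: if $\varrho_i\to0$ and $\limsup_i\B(z_i,\varrho_i)$ has full Lebesgue measure in $\R^k$, then $\limsup_i\B(z_i,\varrho_i^{k/\sigma})$ has infinite $\mathcal H^\sigma_{|\cdot|}$-measure for each $\sigma\in{]0,k[}$. Applying it in slices is also their idea \cite{bv2}.

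\begin{proof}[Proof of Theorem \ref{thmS}]
\textsc{Upper bound for $T$.}
Fix a rational $a>0$. For dyadic $t$, mark points at spacing $t^{1+a}$ along every road of speed at least $t^a$. The mean number of marks in $\B(0,R)$ is $O(t^{-1-\gamma a})$. So for $\sigma>1+\gamma a$, the sum of $t^\sigma$ over all dyadic $t$ and all these marks is almost surely finite. If $\ua(x)<a$, then for infinitely many dyadic $t$ we have $M(x,t)\geq t^a$, and $x$ is within $T$-distance $2t$ of a mark. Hence, almost surely,
\begin{equation}\label{equpT}
\dim_T\{\ua\leq a\}\leq1+\gamma a\quad\text{for all $a\geq0$.}
\end{equation}

\textsc{Comparing the two metrics.}
We claim that
\begin{equation}\label{eqcomp}
\dim_{|\cdot|}E\leq\alpha(\dim_TE+a^*-a)\quad\text{for all $a\in[0,a^*]$ and $E\subset\{\ua\geq a\}$.}
\end{equation}
Fix $\eps>0$. By countable stability, we may assume that $E$ is bounded, and that $M(x,t)\leq t^{a-\eps}$ for all $x\in E$ and $t\leq\delta$. By Proposition \ref{propall}, a subset of $E$ of small $T$-diameter $t$ is covered by at most $t^{a-a^*-2\eps}$ Euclidean balls of radius $t^{1/\alpha}$. Doing this for each set in a covering of $E$ proves \eqref{eqcomp}.

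Note that $\alpha(1+\gamma a+a^*-a)=1+(\gamma-d)a$. Cutting $\{\ua\leq a\}$ into slices $\{b\leq\ua\leq b+\eps\}$, and applying \eqref{equpT} and \eqref{eqcomp} to each, we obtain
\begin{equation}\label{equpE}
\dim_{|\cdot|}\{\ua\leq a\}\leq1+(\gamma-d)a.
\end{equation}
Moreover, by \eqref{equpT} and \eqref{eqcomp}, both equalities of the theorem follow once we show that
\begin{equation}\label{eqlow}
\dim_{|\cdot|}\{\ua=a\}\geq1+(\gamma-d)a\quad\text{for all $a\in[0,a^*]$.}
\end{equation}

\textsc{Lower bound.}
For $a=0$, the set in \eqref{eqlow} contains $\mathcal L$. For $a=a^*$, it has full Lebesgue measure by \eqref{equpE}.

For the other values, consider the hyperplane $H_y=\R^{d-1}\times\{y\}$. By translation invariance, the pairs $(z,v)$, where $z$ is the intersection of a road $(\ell,v)$ with $H_y$, form a Poisson process of intensity $c\,\mathrm{d}z\,v^{-\gamma}\mathrm{d}v$. Enumerate those with $v\leq1/(1+|z|)$ as $(z_i,v_i)$, so that $v_i\to0$. Since $\int_0v^{(d-1)/\beta-\gamma}\mathrm{d}v=\int_0\mathrm{d}v/v=\infty$, a fixed point of $H_y$ almost surely belongs to infinitely many of the balls $\B(z_i,v_i^{1/\beta})$. By Fubini's theorem, almost surely, for almost every $y$, their limsup has full measure in $H_y$.

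Work on this event, take any $a\in{]0,a^*[}$, and set $\sigma=(\gamma-d)a\in{]0,d-1[}$. By mass transference, $H_y\cap\limsup_i\B(z_i,v_i^{1/(\alpha a)})$ has infinite $\mathcal H_{|\cdot|}^\sigma$-measure for almost every $y$. By (K3), each point $x$ of this set satisfies $T(x,z_i)\leq v_i^{1/a-o(1)}$ for infinitely many $i$, so that $\ua(x)\leq a$. The slicing inequality $\int^*\mathcal H_{|\cdot|}^\sigma(E\cap H_y)\mathrm{d}y\leq C\mathcal H_{|\cdot|}^{1+\sigma}(E)$ of \cite[Theorem 7.7]{mattila} gives $\mathcal H_{|\cdot|}^{1+\sigma}\{\ua\leq a\}=\infty$. On the other hand, $\mathcal H_{|\cdot|}^{1+\sigma}\{\ua<a\}=0$ by \eqref{equpE}. This proves \eqref{eqlow}.
\end{proof}

\subsection{The possible pairs of local dimensions}

Let $F(A)=pA(A-a_0)/(1+A)$. From the identity
\begin{equation}\label{eqid}
p(A-a_0)+(p-1)(a^*-A)=1+A,
\end{equation}
we see that $F(a^*)=a^*$, and that $F(A)<A$ for $0<A<a^*$. The set $\mathcal R$ consists of $(0,0)$, which is attained on $\mathcal L$, and of the pairs with $a_0\leq A\leq a^*$ and $0\leq a\leq F(A)$. Theorem \ref{thmJ} is thus the conjunction of Propositions \ref{propnec} and \ref{propsuf} below.

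\begin{prop}\label{propnec}
Almost surely, every $x\notin\mathcal L$ satisfies $\oa(x)\geq a_0$ and $\ua(x)\leq F(\oa(x))$.
\end{prop}
\begin{proof}
The successive fastest roads seen from $x$ form chains, and we show that a point violating the inequalities would need more chains than exist.

\textsc{Counting chains.}
Fix $R\in\mathbb N^*$, and rationals $A\in{]0,a^*[}$ and $\theta\in[0,1[$ such that
\begin{equation}\label{eqhyp}
p(A-a_0)<\theta(1+A).
\end{equation}
Let $b=(p-1)(a^*-A)>0$. By \eqref{eqid}, this condition reads $p(A-a_0)<b\theta/(1-\theta)$. So we can fix an integer $m>1+pA/b$ and $\eps>0$ such that
\[\zeta:=p(A-a_0)-\left(b-\frac{pA}{m-1}\right)(\theta+\ldots+\theta^{m-1})+m\eps<0.\]
Consider integers $0\leq n_0\leq\ldots\leq n_m$ with $n_j\geq\theta n_{j+1}$, and set $t_j=2^{-n_j}$. A \emph{chain} with these parameters consists of roads $(\ell_j,v_j)_{0\leq j\leq m}$ of $\Pi$ and, for $1\leq j\leq m$, of an $\eps$-regular $t_j$-cell $U_j$ of $(\ell_j,v_j)$ with centre $z_j$, such that:
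\begin{itemize}
\item $1\geq v_0>\ldots>v_m$, and $v_j\geq t_j^A$ for all $j$,
\item $\ell_{j-1}$ meets $U_j$ for $1\leq j\leq m$,
\item $z_m\in\B(0,R)$, and $|z_j-z_{j+1}|\leq4v_jt_j$ for $1\leq j<m$.
\end{itemize}
Regularity gives $\mu[U_j]\leq v_jt_j^{(p-1)a^*-\eps}$. Given the roads, there are at most $C_R/(v_mt_m)$ choices for $z_m$, and at most $9$ choices for $z_j$ once $z_{j+1}$ is known. Apply the Mecke formula, integrating over the roads from the fastest to the slowest. Since $U_j,\ldots,U_m$ do not depend on $(\ell_{j-1},v_{j-1})$, the integral over $\ell_{j-1}$ contributes a factor $\mu[U_j]$. The mean number of chains is therefore at most
\begin{multline*}
C\prod_{j=1}^mt_j^{(p-1)a^*-\eps}\cdot\int_{t_0^A}^\infty\frac{\mathrm{d}v}{v^\gamma}\cdot\prod_{j=1}^{m-1}\int_{t_j^A}^\infty\frac{v\,\mathrm{d}v}{v^\gamma}\cdot\frac1{t_m}\int_{t_m^A}^\infty\frac{\mathrm{d}v}{v^\gamma}\\
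\leq C\,t_0^{-pA}\cdot\prod_{j=1}^{m-1}t_j^{b-\eps}\cdot t_m^{-p(A-a_0)-\eps}\leq C2^{\zeta n_m}.
\end{multline*}
The last step uses $n_0\leq(n_1+\ldots+n_{m-1})/(m-1)$ and $n_j\geq\theta^{m-j}n_m$. For a given $n_m$, there are at most $(n_m+1)^m$ choices of parameters. Hence, almost surely, the total number of chains is finite.

\textsc{Chains seen from a point.}
Let $x\notin\mathcal L$ with $|x|<R$. Then $M(x,\cdot)$ is a positive, nondecreasing, right-continuous step function that tends to $0$ at $0$. Let $\tau_1>\tau_2>\ldots$ be its jump times in $]0,1]$, and let $(\ell_k,v_k)$ be the fastest road that meets $\G(x,t)$ for $\tau_{k+1}\leq t<\tau_k$. Let $t_k=2^{-n_k}\in[\tau_k,2\tau_k[$, and let $U_k$ be the $t_k$-cell of this road whose centre $z_k$ is nearest to $x$.

We have $|x-z_k|\leq2v_kt_k$. The cell $U_k$ contains $\G(x,t)$ for all $t<\tau_k$ and is closed, so it contains $\G(x,\tau_k)$. In particular, it meets $\ell_{k-1}$. For large $k$ it is $\eps$-regular, by Proposition \ref{propall}.

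Suppose that $\oa(x)<A$, and that either $\theta=0$ or $\theta A<\ua(x)$. For large $k$, we then have
\[t_k^A\leq M(x,\tau_k^-)=v_k=M(x,\tau_{k+1})\leq t_{k+1}^{\theta A},\]
and in particular $n_k\geq\theta n_{k+1}$. So the roads $\ell_k,\ldots,\ell_{k+m}$ and their cells form a chain for every large $k$, which is impossible.

This holds almost surely for all $R$, $A$ and $\theta$ satisfying \eqref{eqhyp}. Taking $\theta=0$ shows that $\oa(x)\geq a_0$. The second inequality is then clear if $\ua(x)=0$ or $\oa(x)=a^*$. Otherwise, let $A\downarrow\oa(x)$ and $\theta\uparrow\ua(x)/\oa(x)$ with $\theta A<\ua(x)$. Condition \eqref{eqhyp} must fail, which in the limit gives $\ua(x)\leq F(\oa(x))$.
\end{proof}

\begin{prop}\label{propsuf}
Almost surely, for all $A\in[a_0,a^*]$ and $a\in[0,F(A)]$, there is a point $x$ with $\ua(x)=a$ and $\oa(x)=A$.
\end{prop}
\begin{proof}
Call a finite or infinite sequence of pairs of integers $(n_k,m_k)_{k\geq1}$ \emph{admissible} if $n_1\geq49$ and, with $n_0=m_0=0$, for all $k\geq1$:
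\begin{enumerate}
\item[(A1)] $n_k\geq k^4$, $\ n_k-n_{k-1}\geq\sqrt{n_k}$, and $m_k>m_{k-1}$,
\item[(A2)] $a^*n_k-m_k\geq\sqrt{n_k}$,
\item[(A3)] $p(m_k-a_0n_k)-m_{k-1}-n_{k-1}\geq\sqrt{n_k}$.
\end{enumerate}
Deleting initial terms preserves admissibility. We show that almost surely, for every infinite admissible sequence, there is a point $x$ with
\begin{equation}\label{eqtarget}
\ua(x)=\liminf_k\frac{m_k}{n_{k+1}}\quad\text{and}\quad\oa(x)=\limsup_k\frac{m_k}{n_k}.
\end{equation}

\textsc{Selecting roads.}
Set $t_k=2^{-n_k}$, $w_k=2^{-m_k}$, $l_k=w_kt_k$ and $r_k=t_k^{1/\alpha}$. By (A1) and (A2), $l_k\leq l_{k-1}/128$ and $r_k\leq l_k/128$ for $k\geq1$. Start from a fixed line $\ell_0$ through $z_0=0$. Given $\ell_{k-1}$ and $z_{k-1}$, let $I_{k-1}=\ell_{k-1}\cap\B(z_{k-1},l_{k-1}/4)$. A \emph{candidate} is a road with speed in $[w_k,2w_k[$ that passes within $r_k$ of $I_{k-1}$, and makes an angle at least $\pi/4$ with $\ell_{k-1}$. By invariance, the $\nu$-measure $\Lambda_k$ of such roads is deterministic. Projecting the $r_k$-neighbourhood of $I_{k-1}$ along each allowed direction, and using (A3), we get
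\[\Lambda_k\geq c\,w_k^{-p}\,l_{k-1}\,r_k^{d-2}\geq c\,2^{\sqrt{n_k}}.\]
Choose a candidate $(\ell_k,v_k)\in\Pi$ uniformly at random, and stop if there is none. Let $y_k\in\ell_k$ and $y_k'\in I_{k-1}$ realise the distance between these two sets. Let $z_k\in\ell_k$ be at distance $20l_k$ from $y_k$, on a side chosen by a fixed rule, and set $U_k=U(\ell_k,v_k,z_k,t_k)$. We run this construction for all admissible sequences, making the same choices along common initial parts.

The angle condition gives $\dist(z_j,\ell_{j-1})\geq20l_j/\sqrt2-r_j\geq14l_j$. Also $|z_{j+1}-z_j|\leq l_j/4+21l_{j+1}\leq l_j/2$, so $|z_k-z_j|\leq l_j$ for $k\geq j$. Since $U_k\subset\B(z_k,10l_k)$, it follows that
\begin{equation}\label{eqavoid}
U_k\text{ meets none of }\ell_1,\ldots,\ell_{k-1}.
\end{equation}

\textsc{Failures are rare.}
Say that step $k$ \emph{fails} if there are fewer than $\Lambda_k/2$ candidates, or if $U_k$ meets a road faster than $v_k$. We bound the probability that $k$ is the first step to fail. The speed ranges of different steps are disjoint, so given the earlier choices the number of candidates is Poisson. By Chebyshev's inequality, the first kind of failure has probability at most $4/\Lambda_k$.

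If there are enough candidates at steps $1,\ldots,k$, then given $\Pi$, a particular sequence of candidates is chosen with probability at most $\prod_{j\leq k}(2/\Lambda_j)$. The possible sequences have total $\nu^{\otimes k}$-measure $\prod_{j\leq k}\Lambda_j$. Now apply the Mecke formula. The $k$ added roads do not change $U_k$, and by \eqref{eqavoid} they do not cause a failure. The roads of $\Pi$ faster than $v_k$ are independent of $U_k$. So the second kind of failure has probability at most
\[2^k\sup\left(v_k^{-p}\,\E\,\mu[U_k]\right)\leq C2^k\left(t_k^{a^*}/w_k\right)^{p-1}\leq C2^{k-(p-1)\sqrt{n_k}}.\]
Here the supremum is over deterministic sequences of candidates, and we used Lemma \ref{lemcell} and (A2).

A finite admissible sequence ending with $n_k=n$ has length $k\leq n^{1/4}$, and there are at most $\exp[Cn^{1/4}\ln n]$ such sequences. Our bounds are therefore summable over all finite admissible sequences. By the Borel--Cantelli lemma, almost surely no step fails in any admissible sequence whose first term $n_1$ is large enough. In proving \eqref{eqtarget}, we may assume this by deleting initial terms.

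\textsc{The limit point.}
First, $M(z_k,t_k)=v_k$. Otherwise, let $\tau\leq t_k$ be the least radius for which $\G(z_k,\tau)$ meets a road faster than $v_k$. The set $U_k$ is closed, contains $z_k$, and contains $\G(z_k,t')$ for all $t'<\tau$ by Lemma \ref{lemcell}. So it contains $\G(z_k,\tau)$, and step $k$ fails.

Let $x=\lim z_k=\lim y_k'$. By (K3), $T(y_k',y_k)\leq Cn_kt_k$ with $C=C(\omega)$, and driving along $\ell_k$ gives $T(y_k,y_{k+1}')\leq21t_k$. Summing, we get $T(x,y_{k+1}')\leq Cn_{k+1}t_{k+1}$, which by (A1) is at most $t_k/4$ for large $k$. Moreover, $y_{k+1}'\in\ell_k$ and $T(y_{k+1}',z_k)\leq t_k/4$. Hence, for large $k$,
\[M(x,t)=v_k\quad\text{whenever}\quad Cn_{k+1}t_{k+1}\leq t\leq t_k/2.\]
As $M(x,\cdot)$ is monotone, \eqref{eqtarget} follows.

\textsc{Choosing the sequence.}
Let $\mathcal R^\circ$ be the open set of pairs $(a',A')$ with $a_0<A'<a^*$ and $0<a'<F(A')$. For two pairs $(a_k,A_k)$ and $(a_{k+1},A_{k+1})$ in $\mathcal R^\circ$, with $k\geq1$, consider the quantities
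\begin{equation}\label{eqmargins}
1-\frac{a_k}{A_k},\qquad A_{k+1}-a_k,\qquad a^*-A_{k+1},\qquad p(A_{k+1}-a_0)-a_k-\frac{a_k}{A_k}.
\end{equation}
They are positive when the pairs are equal, hence also when they are close, uniformly on compact subsets of $\mathcal R^\circ$. Moving in small steps along a path in $\mathcal R^\circ$ that tends to $(a,A)$, we obtain a sequence $(a_k,A_k)\to(a,A)$ for which they are always positive. Each pair may be repeated as often as we like.

Set $m_k=\lfloor A_kn_k\rfloor$ and $n_{k+1}=\lceil A_kn_k/a_k\rceil$. Apart from $n_{k+1}\geq(k+1)^4$, conditions (A1)--(A3) hold at index $k+1$ as soon as the quantities \eqref{eqmargins} exceed $C/\sqrt{n_{k+1}}$. While a pair is repeated, $n_k$ grows geometrically. So the sequence is admissible if $n_1$ is large and each pair is repeated long enough before passing to the next. Finally, $m_k/n_{k+1}\to a$ and $m_k/n_k\to A$.
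\end{proof}

\section{Discussion}\label{secD}

\paragraph{Gauge functions.}
In Theorem \ref{thmH} the gauge function is arbitrary but deterministic, and the exceptional event depends on it. We have not shown that the test holds for all gauge functions on a single event of probability one. The proof of Theorem \ref{thmP} does not give the value of $\kappa$.

\paragraph{Joint spectrum.}
Theorem \ref{thmJ} says which of the sets $\{\underline s=s,\ \overline s=s'\}$ are nonempty. For $s'<s^*$, their Euclidean dimension is at most $1$ by \cite[Proposition 4.1]{blanc}. Computing these dimensions exactly, in either metric, remains open.

\end{document}
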